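\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\as}{\operatorname{as}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}
\title{An Unconditional Computational Transition at the Uniqueness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hardcore model on graphs of maximum degree $d$ can be sampled in polynomial time below the tree uniqueness threshold $\lambda_c(d)$, and cannot be sampled above it unless NP$=$RP. We show that for circuits of bounded depth the same threshold holds with no complexity assumption.

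If $\lambda<\lambda_c(d)$, every hardcore measure of maximum degree $d$ is sampled by a circuit of depth two and polynomial size. If $\lambda>\lambda_c(d)$, there are $n$-vertex graphs on which a circuit of depth $D$ needs size $\exp(\Omega(n^{1/(D-1)}))$, even if it is designed for that one graph and may err on a small constant fraction of the vertices. Uniformly random independent sets thus have small circuits up to degree $5$ and not from degree $6$ on.

Behind this is a jump, from $O(1)$ to $\Omega(n)$, in the average sensitivity that a sampler must have. We also show that bipartite graphs, and all log-supermodular measures, have exact samplers of average sensitivity $O(\log^2 n)$ at every fugacity. This separates the bipartite model from the general one unconditionally.
\end{abstract}

\maketitle

\section{Introduction}

The hardcore measure $\mu_G$ of a finite graph $G$ gives each independent set $I$ a probability proportional to $\lambda^{|I|}$, where $\lambda>0$ is the fugacity. On the infinite $d$-regular tree the Gibbs measure is unique exactly when $\lambda$ is at most
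\[
\lambda_c(d)=\frac{(d-1)^{d-1}}{(d-2)^d}.
\]
Weitz~\cite{Weitz} showed that below this value one can count and sample efficiently on all graphs of maximum degree $d$. Sly~\cite{Sly} showed that both tasks are NP-hard just above it, and later work~\cite{GGSVY,SlySun,GSV} extended this to every $\lambda>\lambda_c(d)$.

The hard half of this picture is conditional on NP$\neq$RP. It also concerns an algorithm that is handed the graph and must discover a hidden optimum in it, so it leaves open whether the measure itself becomes a more complicated object at $\lambda_c$. We show that it does. Following Viola~\cite{Viola}, we say that a Boolean circuit \emph{samples} a measure if its outputs have approximately that law when its inputs are fair bits. The circuit may depend on the graph in any way.

\begin{maintheorem}\label{t:main}
Let $d\ge3$ and $\lambda>0$. There are constants $c,C>0$, depending only on $d$ and $\lambda$, such that the following hold.
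\begin{enumerate}
\item[(a)] If $\lambda<\lambda_c(d)$, then for every $n$-vertex graph $G$ of maximum degree at most $d$ and every $0<\varepsilon<1/2$, some circuit of depth two and size at most $(n/\varepsilon)^C$ samples $\mu_G$ to within total variation distance $\varepsilon$.
\item[(b)] If $\lambda>\lambda_c(d)$, then for every large $n$ there is an $n$-vertex graph $G_n$ of maximum degree at most $d$ such that the output of every circuit of depth $D\ge2$ and size $S\ge 2$ has total variation distance at least
\[
1-C\left(\frac{(C\log S)^{D-1}}{n}\right)^{1/3}
\]
from $\mu_{G_n}$. In particular distance $1/2$ requires $S\ge\exp(cn^{1/(D-1)})$.
\end{enumerate}
\end{maintheorem}

Since $\lambda_c(6)<1<\lambda_c(5)$, uniformly random independent sets fall under (a) for $d\le5$ and under (b) for $d\ge6$.

Theorem~\ref{t:main} follows from a statement that does not mention circuits. A \emph{sampler} is a measurable map $F$ from a sequence $U$ of fair bits to $\{0,1\}^V$, where $|V|=n$. It is \emph{exact} for $\mu$ if $F(U)$ has law $\mu$. With $|\cdot|$ the Hamming weight and $U^{\oplus j}$ the sequence $U$ with bit $j$ flipped, its \emph{average sensitivity} is
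\[
\as(F)=\frac1n\sum_j\E\,\bigl|F(U)-F(U^{\oplus j})\bigr|.
\]

\begin{maintheorem}\label{t:sens}
Let $d\ge3$ and $\lambda>0$. There are constants $c,C>0$, depending only on $d$ and $\lambda$, such that the following hold.
\begin{enumerate}
\item[(a)] If $\lambda<\lambda_c(d)$, then every graph of maximum degree at most $d$ has an exact sampler $F$ for $\mu_G$ in which each output is computed by a decision tree that reads more than $t$ bits with probability at most $Ce^{-ct}$. In particular $\as(F)=O(1)$.
\item[(b)] If $\lambda>\lambda_c(d)$, then for the graphs $G_n$ of Theorem~\ref{t:main}, every sampler $F$, and every coupling of $U$ with $X\sim\mu_{G_n}$,
\[
\P\bigl(|F(U)-X|\le cn\bigr)\le C\left(\frac{1+\as(F)}{n}\right)^{1/3}.
\]
\end{enumerate}
\end{maintheorem}

Bipartite graphs also have coexisting phases above $\lambda_c$, and local Markov chains are exponentially slow on them~\cite{DFJ,MWW}. Approximate counting on these graphs is the problem \#BIS, which is conjectured to be easier than the general problem~\cite{DGGJ}. For sensitivity we can prove such a separation. A measure $\mu$ on $\{0,1\}^n$ is \emph{log-supermodular} if $\mu(x\wedge y)\mu(x\vee y)\ge\mu(x)\mu(y)$ for all $x,y$.

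\begin{maintheorem}\label{t:bip}
There is an absolute constant $C$ such that, for $n\ge2$, every log-supermodular probability measure on $\{0,1\}^n$ has an exact sampler with $\as(F)\le C\log^2n$. The same holds for the hardcore measure of every $n$-vertex bipartite graph, whatever the degrees and the fugacity.
\end{maintheorem}

\subsection{Background and Previous Results}

The conditional theory is now very precise. Glauber dynamics mixes in polynomial time at $\lambda_c$ itself~\cite{CCYZ}, and Ju, Liu and Yin~\cite{JLY} locate the onset of NP-hardness at distance $n^{-1/2+o(1)}$ above it. For \#BIS the best published running time is $\exp(\widetilde O(n^{1/3}))$, due to Liu and Yin~\cite{LiuYin}.

We know of two kinds of unconditional lower bound that reach $\lambda_c$. Mossel, Weitz and Wormald~\cite{MWW} proved that local Markov chains mix slowly. Feng, Sun and Yin~\cite{FSY} proved that a distributed algorithm communicating along the edges of $G$ needs a number of rounds comparable to the diameter. Both arguments exploit long-range order, and both restrict the sampler to follow the geometry of the graph. A circuit has no such restriction, since a single shared input bit can choose a phase for the whole graph.

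On the algorithmic side, Anand and Jerrum~\cite{AJ} and subsequent papers~\cite{FGWWY,LWY} sample a spin by a lazy local recursion, either on graphs of subexponential growth or under conditions stronger than tree uniqueness. The recent preprint~\cite{PMS} treats perfect sampling of a marginal throughout the strict uniqueness region. Our Lemma~\ref{l:coin} is a statement of that kind, and we claim no novelty for single marginals. A circuit requires more: all the spins must be consistent functions of one sequence of bits, with exponential tails on the number of bits read.

\subsubsection{Shattering}

Statistical physics predicts that sparse random constraint systems become hard to sample when their measure \emph{shatters} into exponentially many distant clusters of small mass; see~\cite{ACO}. Rigorous barriers for stable samplers on random instances appear in~\cite{AMS,HPP}. Independently, Lovett and Viola~\cite{LV} proved that bounded-depth circuits cannot sample good error-correcting codes (see also~\cite{BIL}), and a good code is the simplest shattered measure.

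We show that on worst-case graphs shattering begins exactly at $\lambda_c$. Theorem~\ref{t:shatter} produces it for every $\lambda>\lambda_c$. It cannot occur for $\lambda\le\lambda_c$, because it would create an exponentially small bottleneck for Glauber dynamics, contradicting~\cite{CCYZ}.

\subsection{Proof Techniques}

Above $\lambda_c$ we use the two-phase gadgets of~\cite{Sly}, at constant size. We wire them so that their phases simulate the hardcore model at very large fugacity on an auxiliary graph $H$. This $H$ is the conflict graph, in the sense of~\cite{FGLSS}, of the parity checks of an expander code. Thermal noise violates a small fraction of the checks, but approximate codewords of an expander code still form well separated clusters, a fact also used in~\cite{ABN}. The lower bound then follows the hypercontractive argument of~\cite{LV}, adapted to clusters and to Hamming errors.

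Below $\lambda_c$ we sample the vertices one after another. Each conditional probability is given by Weitz's recursion, which contracts in the coordinates of Li, Lu and Yin~\cite{LLY}. We subtract a constant-depth approximation and expand the remainder in a Taylor series. This turns the recursion into a Bernoulli factory, in the sense of~\cite{KO}, driven by a subcritical branching process whose shape does not depend on the graph. To keep the dependence between vertices subcritical as well, we order them by a colouring of a high power of $G$.

For Theorem~\ref{t:bip} we use the sequential threshold sampler that also underlies~\cite{LiuYin}. Monotonicity identifies the expected effect of changing one decision with a covariance against the total occupation. A variant of the pinning lemma of~\cite{Montanari,RT} shows that in a random order these covariances sum to $O(n\log n)$.

\subsection{Preliminaries}\label{s:prelim}

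We identify independent sets with their indicator vectors. Circuits consist of layers of AND and OR gates of unbounded fan-in, with negations at the inputs, and size means the number of gates.

For a Boolean function $f$ of fair bits let $\Inf(f)=\sum_j\P(f(U)\ne f(U^{\oplus j}))$, so that $\as(F)=\frac1n\sum_v\Inf(F_v)$. If a decision tree computes $f$, then $\Inf(f)$ is at most the expected number of bits it reads. Let $U'$ be obtained from $U$ by flipping each bit independently with probability $p\le1/2$. We use the following standard facts; see~\cite{OD}. For Boolean $f$,
\begin{equation}\label{e:ns}
\P\bigl(f(U)\ne f(U')\bigr)\le p\Inf(f).
\end{equation}
For $a$ with values in $[0,1]$, positivity of the noise operator and hypercontractivity give
\begin{equation}\label{e:hc}
(\E a)^2\le\E\bigl[a(U)a(U')\bigr]\le(\E a)^{1/(1-p)}.
\end{equation}
By Boppana's theorem~\cite{Boppana}, there is an absolute constant $C_0$ such that a function computed in depth $D$ and size $S\ge2$ has
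\begin{equation}\label{e:bop}
\Inf(f)\le(C_0\log S)^{D-1}.
\end{equation}

\subsubsection{Gadgets and Codes}

The next result originates in~\cite{Sly}. For all $\lambda>\lambda_c$ and in this balanced form it follows from~\cite{SlySun,GSV,Cai}; see also~\cite[Proposition~5.3]{FSY}.

\begin{theorem}\label{t:gadget}
Let $d\ge3$ and $\lambda>\lambda_c(d)$. There are $0<q^-<q^+<1$ with the following property. For every integer $t\ge1$ and every $\xi>0$ there is a graph $\Gamma$ of maximum degree at most $d$, with disjoint sets $T^+,T^-$ each consisting of $t$ vertices of degree at most $d-1$, and a map $Y$ from its independent sets to $\{+,-\}$, such that
\[
\bigl|2\mu_\Gamma(Y=\pm)-1\bigr|\le\xi,\qquad
\max_\tau\left|\frac{\mu_\Gamma(\sigma_{T^+\cup T^-}=\tau\mid Y=\pm)}{Q^\pm(\tau)}-1\right|\le\xi.
\]
Here $Q^\pm$ is the product measure with density $q^\pm$ on $T^+$ and $q^\mp$ on $T^-$.
\end{theorem}

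We call $Y$ the \emph{phase} and the vertices of $T^\pm$ \emph{terminals}.

We also need expander codes~\cite{SS}. There is $0<\delta\le1/100$ such that for every large even $N$ there is an $(N/2)\times N$ matrix $P$ over $\mathbb F_2$, with $8$ ones in each column and $16$ in each row, for which
\begin{equation}\label{e:code}
|Pz|\ge4|z|\qquad\text{whenever }|z|\le\delta N.
\end{equation}
Indeed, with positive probability a random $(8,16)$-biregular bipartite graph is simple and every set of $s\le\delta N$ columns meets at least $6s$ rows~\cite[Chapter~8]{RU}. At least $2\cdot6s-8s=4s$ of these rows are met exactly once.

\subsection{Comments and Open Problems}

Our lower bounds hold for restricted models of computation. The main question left by~\cite{Sly} and its successors, whether \#BIS has a fully polynomial randomized approximation scheme, is not settled here. In particular Theorem~\ref{t:bip} is not an efficient algorithm, since its sampler uses exact conditional probabilities. It shows that the obstruction behind Theorem~\ref{t:sens}(b) is absent from bipartite graphs.

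We do not know whether small bounded-depth circuits can sample at $\lambda=\lambda_c$, or on bipartite graphs above $\lambda_c$.

Section~\ref{s:main} constructs $G_n$ and derives Theorems~\ref{t:main} and~\ref{t:sens} from two results proved later. These are the shattering of $\mu_{G_n}$, in Section~\ref{s:phases}, and the local sampler, in Section~\ref{s:tree}. Section~\ref{s:bip} proves Theorem~\ref{t:bip}.

\section{Proof of Theorems~\ref{t:main} and~\ref{t:sens}}\label{s:main}

\subsection{Construction of $G_n$}\label{s:construct}

Fix $\lambda>\lambda_c(d)$ and a matrix $P$ satisfying~\eqref{e:code}. We call its columns \emph{bits} and its rows \emph{checks}. Define a graph $H$ as follows.
\begin{itemize}
\item For each bit $i$, take a clique on the two vertices $(i,0)$ and $(i,1)$.
\item For each check $j$, take a clique on the $2^{15}$ vertices $(j,\alpha)$, where $\alpha$ is an assignment of even weight to the $16$ bits of $j$.
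\item Join $(j,\alpha)$ to $(i,1-\alpha_i)$ for each bit $i$ of the check $j$.
\end{itemize}
These $3N/2$ cliques partition $V(H)$, and $|V(H)|=(2+2^{14})N$. All bit vertices have the same constant degree, and so do all check vertices.

With $q^\pm$ from Theorem~\ref{t:gadget}, put
\[
a=\frac{1-q^+q^-}{1-(q^-)^2},\qquad
b=\frac{(1-(q^+)^2)(1-(q^-)^2)}{(1-q^+q^-)^2},\qquad
\rho=\frac{1+\lambda(1-q^-)}{1+\lambda(1-q^+)}.
\]
Then $a<1<\rho$. Also $b<1$, because its denominator exceeds its numerator by $(q^+-q^-)^2$. We choose further constants, all independent of $N$, in the following order.
\begin{itemize}
\item Choose $A>1$ so large that
\begin{equation}\label{e:A}
2^{|V(H)|}A^{-\delta N/9}\le1,\qquad
\bigl(1+2^{2^{15}}A^{-1/9}\bigr)^{3N/2}\le2^{N/50}.
\end{equation}
\item Choose an integer $k$ with $b^k\le1/(\rho A^2)$.
\item For $x\in V(H)$, let $\ell_x$ be the least integer with $A_x:=a^{k\deg x}\rho^{\ell_x}\ge A$. Then $\ell_x\ge1$ and $A\le A_x\le\rho A$. Moreover $A_x$ takes a single value $A_K$ on each clique $K$.
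\item Choose $t\ge\max_x\max\{k\deg x,\ell_x\}$, and $0<\xi<1$ so small that
\begin{equation}\label{e:xi}
\left(\frac{1+\xi}{1-\xi}\right)^{2|V(H)|}\le2^{N/50}.
\end{equation}
\end{itemize}
Let $\Gamma$ be the gadget for this $t$ and $\xi$. We now build the graph.
\begin{itemize}
\item Take a copy $\Gamma_x$ of $\Gamma$ for each $x\in V(H)$.
\item For each edge $xy$ of $H$, add $k$ edges between $T_x^+$ and $T_y^+$, using no terminal twice.
\item For each $x$, attach a new pendant vertex to each of $\ell_x$ terminals in $T_x^-$.
\end{itemize}
The result has maximum degree at most $d$, and its number of vertices is a fixed multiple of $N$. Given a large $n$, take the largest even $N$ for which this number is at most $n$, and add isolated vertices to obtain $G_n$. Then $N=\Theta(n)$.

\begin{theorem}\label{t:shatter}
There is $\gamma=\gamma(d,\lambda)>0$ such that for all large $n$ there are sets $\Omega_1,\dots,\Omega_m$ of independent sets of $G_n$ with the following properties.
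\begin{itemize}
\item Their union has $\mu_{G_n}$-measure at least $1-e^{-\gamma n}$.
\item Each $\Omega_i$ has $\mu_{G_n}$-measure at most $e^{-\gamma n}$.
\item For $i\ne j$, the Hamming distance between $\Omega_i$ and $\Omega_j$ is at least $\gamma n$.
\end{itemize}
\end{theorem}

We prove this in Section~\ref{s:phases}.

\subsection{From Shattering to Circuits}

\begin{proof}[Proof of Theorem~\ref{t:sens}(b)]
Write $s=\as(F)$ and $r=\gamma n/3$. We may assume that $x:=(1+s)/n<1$. Define
\[
a_i(u)=\P\bigl(X\in\Omega_i,\ |F(U)-X|\le r\ \big|\ U=u\bigr).
\]
Then $\sum_ia_i\le1$ and $\E a_i\le e^{-\gamma n}$. Put $\omega=\E\sum_ia_i$, and let $U'$ be a $p$-noisy copy of $U$ as in Section~\ref{s:prelim}. By the lower bound in~\eqref{e:hc},
\[
\omega^2\le\sum_{i,j}\E\bigl[a_i(U)a_j(U')\bigr].
\]
By the upper bound in~\eqref{e:hc}, the terms with $i=j$ contribute at most
\[
\sum_i(\E a_i)^{1/(1-p)}\le\max_i(\E a_i)^{p/(1-p)}\le e^{-\gamma np}.
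\]
If $a_i(U)a_j(U')>0$ with $i\ne j$, then almost surely $F(U)$ is within $r$ of $\Omega_i$ and $F(U')$ is within $r$ of $\Omega_j$. Hence $|F(U)-F(U')|\ge r$. By Markov's inequality and~\eqref{e:ns}, these terms contribute at most $pns/r=3ps/\gamma$.

Take $p=\log(1/x)/(\gamma n)$, which is at most $1/2$ for large $n$. Then
\[
\omega^2\le x+3\gamma^{-2}x\log(1/x)=O(x^{2/3}).
\]
Finally $\P(|F(U)-X|\le r)\le\omega+e^{-\gamma n}$, and $x\ge1/n$.
\end{proof}

Theorem~\ref{t:sens}(a) is proved in Section~\ref{s:tree}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
For (a), stop each decision tree of Theorem~\ref{t:sens}(a) after $T=O(\log(n/\varepsilon))$ queries, and output $0$ if it has not finished. By a union bound, the output changes with probability at most $\varepsilon$. A decision tree of depth $T$ is an OR of at most $2^T$ ANDs, so we obtain a circuit of depth two and size at most $n(2^T+1)$.

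For (b), a circuit of depth $D$ and size $S$ defines a sampler with $\as(F)\le(C_0\log S)^{D-1}$, by~\eqref{e:bop}. Apply Theorem~\ref{t:sens}(b) to a coupling that maximizes $\P(F(U)=X)$.
\end{proof}

\section{The phases of $G_n$}\label{s:phases}

Given an independent set of $G_n$, let $J\subseteq V(H)$ be the set of $x$ for which $\Gamma_x$ is in the plus phase. We first compute the law of $J$, and then read off a word of length $N$ from it. Write $e(J)$ for the number of edges of $H$ inside $J$, and put
\[
W(J)=b^{ke(J)}\prod_{x\in J}A_x.
\]

\begin{lemma}\label{l:law}
For every family $\mathcal A$ of subsets of $V(H)$,
\[
\mu_{G_n}(J\in\mathcal A)\le2^{N/50}\,\frac{\sum_{J\in\mathcal A}W(J)}{\sum_JW(J)}.
\]
\end{lemma}

\begin{proof}
Sample the gadgets independently, each from $\mu_\Gamma$, and sum out the pendant and isolated vertices. The measure $\mu_{G_n}$ is obtained by reweighting with a factor $1-\sigma_u\sigma_v$ for each added edge $uv$ between gadgets, and a factor $1+\lambda(1-\sigma_u)$ for each terminal $u$ that carries a pendant vertex.

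This weight is nonnegative and depends only on the terminals. We may therefore replace the probability of each phase by $1/2$, and the conditional law of the terminals by $Q^\pm$. By Theorem~\ref{t:gadget}, doing so changes the total weight of each $J$ by a factor between $(1+\xi)^{-2|V(H)|}$ and $(1-\xi)^{-2|V(H)|}$.

After the replacement the factors are independent given $J$, since they involve distinct terminals. Let $s_x$ be the indicator of $x\in J$, and write $q_1=q^+$ and $q_0=q^-$. An added edge between $\Gamma_x$ and $\Gamma_y$ contributes
\[
1-q_{s_x}q_{s_y}=(1-(q^-)^2)\,a^{s_x+s_y}\,b^{s_xs_y}.
\]
A pendant vertex at $\Gamma_x$ contributes $(1+\lambda(1-q^+))\rho^{s_x}$. The product of these contributions is $W(J)$ times a constant that does not depend on $J$. The lemma now follows from~\eqref{e:xi}.
\end{proof}

Define $z=z(J)\in\mathbb F_2^N$ by setting $z_i=1$ exactly when $(i,1)\in J$. Call the clique of a bit \emph{good} if it contains exactly one element of $J$. Call the clique of a check $j$ \emph{good} if the restriction $z|_j$ of $z$ to its bits has even weight and $(j,z|_j)$ is the only element of $J$ in the clique. Let $\beta(J)$ be the number of cliques that are not good. By definition,
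\begin{equation}\label{e:syn}
|Pz(J)|\le\beta(J).
\end{equation}

\begin{lemma}\label{l:energy}
For every family $\mathcal A$ of subsets of $V(H)$,
\[
\mu_{G_n}(J\in\mathcal A)\le2^{N/50-N/2}\sum_{J\in\mathcal A}A^{-\beta(J)/9}.
\]
\end{lemma}

\begin{proof}
Let $W_0=\prod_KA_K$. A codeword $z\in\ker P$ gives an independent set of $H$ with one vertex in each clique, and this set has weight $W_0$. Hence $\sum_JW(J)\ge2^{N/2}W_0$.

Let $h(J)$ be the number of cliques that miss $J$. Such a clique contributes $1\le A_K/A$ to $\prod_{x\in J}A_x$. A clique containing $j\ge1$ elements of $J$ contributes $A_K^j\le A_K(\rho A)^{\binom j2}$. Therefore
\[
W(J)\le W_0A^{-h(J)}(\rho Ab^k)^{e(J)}\le W_0A^{-h(J)-e(J)}.
\]

By Lemma~\ref{l:law}, it remains to show that $\beta(J)\le9(h(J)+e(J))$. A bit clique that is not good either misses $J$ or contains an edge of $J$. We charge to it both itself and the $8$ checks containing that bit.

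Consider a check $j$ whose clique is not good although all its bit cliques are. There are three possibilities: its clique misses $J$, or it contains an edge of $J$, or it contains a single $(j,\alpha)\in J$ with $\alpha_i\ne z_i$ for some $i$. In the last case $(j,\alpha)$ is adjacent to $(i,z_i)\in J$. We charge the check to this empty clique or to this edge. No empty clique or edge is charged more than $9$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:shatter}]
Call $J$ \emph{typical} if $\beta(J)\le\delta N$. By Lemma~\ref{l:energy} and the first inequality in~\eqref{e:A}, the probability that $J$ is not typical is at most $2^{N/50-N/2}\le2^{-N/3}$.

Let $J,J'$ be typical, with words $z,z'$. By~\eqref{e:syn} we have $|P(z+z')|\le2\delta N$. So~\eqref{e:code} gives
\begin{equation}\label{e:gap}
|z+z'|\le\delta N/2\qquad\text{or}\qquad|z+z'|>\delta N.
\end{equation}
By the triangle inequality and~\eqref{e:gap}, the first alternative is an equivalence relation on typical sets. For each class, let $\Omega_i$ consist of the independent sets of $G_n$ whose $J$ lies in that class.

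Configurations in different $\Omega_i$ have different phases in more than $\delta N$ gadgets. They therefore differ at more than $\delta N$ vertices.

To bound the mass of a class, fix a word $z$. A set $J$ with $z(J)=z$ is determined by which cliques are not good and by its intersections with those cliques. By the second inequality in~\eqref{e:A},
\[
\sum_{J:\,z(J)=z}A^{-\beta(J)/9}\le\prod_K\bigl(1+2^{|K|}A^{-1/9}\bigr)\le2^{N/50}.
\]
The words of one class lie in a Hamming ball of radius $\delta N/2\le N/200$, which has at most $2^{N/10}$ points. Lemma~\ref{l:energy} now gives
\[
\mu_{G_n}(\Omega_i)\le2^{N/50-N/2}\,2^{N/10}\,2^{N/50}\le2^{-N/3}.
\]
Since $N=\Theta(n)$, the theorem follows.
\end{proof}

\section{Recursion on the tree}\label{s:tree}

In this section $\lambda<\lambda_c(d)$, the graph $G$ has maximum degree at most $d$, and all constants depend only on $d$ and $\lambda$.

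A \emph{pair} $(G',v)$ consists of an induced subgraph of $G$ and one of its vertices. Let $p(G',v)$ be the probability that $v$ is occupied under $\mu_{G'}$, and let $R=p/(1-p)$. If $v_1,\dots,v_k$ are the neighbours of $v$ in $G'$, listed in a fixed order, the \emph{children} of the pair are
\[
(G'-\{v,v_1,\dots,v_{i-1}\},\,v_i),\qquad1\le i\le k.
\]
Call a pair \emph{inner} if it has at most $d-1$ children. Every child is inner.

Telescoping the ratio of partition functions gives Weitz's recursion $R=\lambda\prod_i(1+R_i)^{-1}$, where $R_i$ is the value at the $i$th child. We use the coordinate $y=\arsinh\sqrt R$, which lies in $I=[0,\arsinh\sqrt\lambda]$. In this coordinate
\[
y=g_k(y_1,\dots,y_k):=\arsinh\frac{\sqrt\lambda}{\prod_i\cosh y_i},\qquad
p=h_k(y_1,\dots,y_k):=\frac{\lambda}{\lambda+\prod_i\cosh^2y_i}.
\]
The following contraction is known~\cite{LLY}. We include its short proof.

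\begin{lemma}\label{l:contract}
There is $0<\kappa<1$ such that $\sum_i|\partial_ig_k|\le\kappa$ on $I^k$ for every $k\le d-1$.
\end{lemma}

\begin{proof}
We have $\partial_ig_k=-\tanh(g_k)\tanh(y_i)$. Let $p_i=\tanh^2y_i$, and pad these numbers with zeros to a list of length $d'=d-1$, with average $x$. The AM--GM inequality gives $\sinh^2g_k=\lambda\prod_i(1-p_i)\le\bar R$, where $\bar R=\lambda(1-x)^{d'}$. By Cauchy--Schwarz,
\[
\Bigl(\sum_i|\partial_ig_k|\Bigr)^2\le\frac{d'^2x\bar R}{1+\bar R}.
\]
On $[0,1]$ the function $(1-x)^{d'}(d'^2x-1)$ is largest at $x=1/d'$, where it equals $1/\lambda_c$. Hence $d'^2x\bar R\le\bar R+\lambda/\lambda_c$. Since $\bar R\le\lambda$, we may take $\kappa^2=(\lambda+\lambda/\lambda_c)/(1+\lambda)$.
\end{proof}

Define $y^{(0)}=0$ on all pairs, and let $y^{(m+1)}$ be $g_k$ applied to the values of $y^{(m)}$ at the children. Then $y^{(m)}(G',v)$ lies in $I$ and depends only on the part of $G'$ within distance $m$ of $v$. Distances are always measured in $G$. By Lemma~\ref{l:contract} and induction, every inner pair satisfies
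\begin{equation}\label{e:trunc}
|y-y^{(m)}|\le\kappa^m|I|,\qquad|y^{(m+1)}-y^{(m)}|\le\kappa^m|I|.
\end{equation}

\subsection{Sampling one spin}

A \emph{tape} is an infinite sequence of fair bits. The point of the next lemma is that the number of bits read does not depend on the pair.

\begin{lemma}\label{l:coin}
There is an integer $m$, and a rule for reading a prefix of a tape whose length $L$ has an exponential tail, with the following property. For every pair $(G',v)$ there is a procedure that uses only this prefix and outputs $1$ with probability exactly $p(G',v)$. It learns about $G'$ only by examining, adaptively, at most $L$ balls of radius $m+1$ whose centres are within distance $L$ of $v$.
\end{lemma}

\begin{proof}
\emph{Expansion.} The functions $g_k$ and $h_k$, for $k\le d$, extend analytically to a complex neighbourhood of the compact set $I^k$. By Cauchy's estimates there is $M\ge1$ such that, for each such function $\varphi$, each $q\in I^k$ and each $j\ge1$,
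\[
\frac1{j!}\sum_{\bi\in[k]^j}|\partial_{\bi}\varphi(q)|\le M^j,
\]
and the Taylor series of $\varphi$ at $q$ converges to $\varphi$ within sup-distance $1/M$ of $q$. There is also $p_0>0$ with $p_0\le h_k\le1-p_0$ on $I^k$ for all $k\le d$.

For small $0<\eta<1/(2M)$ define two laws on the nonnegative integers by
\[
\pi_1=\kappa,\qquad\pi_j=M^j\eta^{j-1}\ \ (j\ge2),\qquad\pi'_j=2(M\eta)^j\ \ (j\ge1),
\]
with $\pi_0$ and $\pi'_0$ the remaining masses. Fix $\eta$ so small that $\sum_{j\ge2}j\pi_j<(1-\kappa)/2$ and $\pi_0'\ge1-2p_0$. Then $\pi_0\ge(1-\kappa)/2$, and $\pi$ has mean less than $1$. Next fix $m$ with $\kappa^m|I|\le\eta(1-\kappa)/2$.

For an inner pair put $s=(y-y^{(m)})/\eta$, which lies in $[-1,1]$ by~\eqref{e:trunc}. Let $q_i$ and $s_i$ be the values of $y^{(m)}$ and $s$ at the $i$th child, so that $y_i=q_i+\eta s_i$. Expanding $g_k$ at $q$, and using $g_k(q)=y^{(m+1)}$, we get
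\begin{equation}\label{e:series}
s=\sum_{j\ge0}\ \sum_{\bi\in[k]^j}c_{\bi}\,s_{i_1}\cdots s_{i_j},
\qquad\text{with}\qquad\sum_{\bi\in[k]^j}|c_{\bi}|\le\pi_j.
\end{equation}
The bound for $j=0$ comes from~\eqref{e:trunc}, the bound for $j=1$ from Lemma~\ref{l:contract}, and the others from the choice of $M$.

For an arbitrary pair, expanding $h_k$ gives an identity of the same form with $2p-1$ in place of $s$ and $\pi'$ in place of $\pi$. In both identities the coefficients depend only on the part of the subgraph within distance $m+1$ of the vertex of the pair.

\emph{The prefix.} A \emph{die} is a random variable equal to $\ell\ge1$ with probability $2^{-\ell}$. It is read from the tape as the waiting time for a one. A single die simulates a coin of any bias $\theta\in[0,1]$: output the $\ell$th binary digit of $\theta$, writing $1=0.11\ldots$.

From the tape we generate a Galton--Watson tree with offspring law $\pi'$ at the root and $\pi$ elsewhere. An offspring number $j$ is produced by $j+1$ coins of fixed biases. We then give each node with $j$ children a further $dj+2$ dice. Call the result a \emph{template}, and let $L$ be the number of bits read.

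The tree is subcritical below the root and its offspring laws have exponential tails, so its size has an exponential tail. The number of dice is at most $d+4$ times this size. The event $L>t$ requires either more than $t/4$ dice, or that the first $\lfloor t/4\rfloor$ dice on the tape have sum greater than $t$. Hence $L$ has an exponential tail. The tree has at most $L$ nodes.

\emph{The procedure.} We run a non-root node with $j$ children on an inner pair as follows.
\begin{itemize}
\item Toss a coin of bias $\pi_j^{-1}\sum_{\bi\in[k]^j}|c_{\bi}|$. If it fails, return a fair sign.
\item Otherwise choose $\bi\in[k]^j$ with probability proportional to $|c_{\bi}|$. This is done one coordinate at a time, with at most $d$ coins for each.
\item Run the $j$ children of the node on the children $i_1,\dots,i_j$ of the pair. Return the product of their signs and the sign of $c_{\bi}$.
\end{itemize}
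The $j$ subtrees are independent templates, even when some of the indices $i_1,\dots,i_j$ coincide. By~\eqref{e:series} and induction on the number of vertices in the subgraph, the returned sign has mean $s$.

Run the root on $(G',v)$ in the same way, using $\pi'$ and the expansion of $2p-1$. It returns $+1$ with probability $p(G',v)$, and in that case we output $1$. A node at depth $t$ is run on a pair whose vertex is within distance $t$ of $v$, and whose subgraph is $G'$ minus a known list of vertices. So each node examines one ball of the stated kind.
\end{proof}

\subsection{Sampling all spins}

\begin{proof}[Proof of Theorem~\ref{t:sens}(a)]
Let $B=d^{m+3}$, which bounds the size of a ball of radius $m+2$. Fix $\theta>0$ with $\E e^{\theta BL}<\infty$, and fix $C_1\ge1$ with $\E e^{\theta L}\le e^{\theta C_1}$. For an integer $r$ put
\[
L'=BL\cdot\mathbf 1\{L+m+2>r\}.
\]
By dominated convergence we can fix $r$ so large that $\E e^{\theta L'}\le e^{\theta/2}$.

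Colour $G$ greedily with $K\le d^{r+1}$ colours so that distinct vertices within distance $r$ receive different colours. Order the vertices by colour, breaking ties arbitrarily, and give each vertex its own tape.

Define the spins $X_v$ in this order. Let $G_v$ be obtained from $G$ by deleting the vertices earlier than $v$ and all neighbours of the occupied ones among them. If $v\notin G_v$, set $X_v=0$. Otherwise let $X_v$ be the output of Lemma~\ref{l:coin} on $(G_v,v)$, using the tape of $v$. Each spin has the correct conditional law given the earlier ones, so $X$ has law $\mu_G$.

We evaluate a single spin $X_v$ lazily. First we read the template of $v$, of length $L_v$. To learn $G_v$ in a ball of radius $m+1$, we \emph{request} the spins of the earlier vertices in the concentric ball of radius $m+2$. The first such ball is centred at $v$ and also decides whether $v\in G_v$. A requested spin is evaluated recursively and stored, so no tape is read twice. Requests go strictly backwards in the order, so this defines a decision tree that halts almost surely.

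A vertex $w$ makes at most $BL_w$ requests, all within distance $L_w+m+2$. By the choice of colouring, at most $L_w'$ of them are for vertices of its own colour.

When a vertex is first requested its tape is still unread. Given everything seen so far, the length of its template therefore has the law of $L$. Fix a colour, and list the evaluated vertices $w_1,w_2,\dots$ of that colour in the order in which their templates are read. The processes
\[
\exp\Bigl(\theta\sum_{i\le\ell}\bigl(L'_{w_i}-\tfrac12\bigr)\Bigr)
\qquad\text{and}\qquad
\exp\Bigl(\theta\sum_{i\le\ell}\bigl(L_{w_i}-C_1\bigr)\Bigr),
\]
stopped at the end of the list, are nonnegative supermartingales starting at $1$. By the maximal inequality, outside an event of probability at most $2Ke^{-\theta t}$, all $2K$ of these processes stay below $e^{\theta t}$.

Suppose that they do. Let $n_k$ be the number of evaluated vertices of colour $k$, and let $S_k$ be the total length of their templates. Every evaluated vertex other than $v$ was requested by a vertex of the same or a larger colour. Hence
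\[
n_k\le1+B\sum_{j>k}S_j+\frac{n_k}2+t,\qquad S_k\le C_1n_k+t.
\]
Since $n_k$ is finite, it follows that
\[
S_k\le2C_1B\sum_{j>k}S_j+(2C_1+1)(1+t).
\]
Downward induction over the $K$ colours gives $\sum_kS_k\le C_2(1+t)$ for a constant $C_2$. As $\sum_kS_k$ is the number of bits read, this is the required tail bound. It bounds the expected number of bits read, and hence $\as(F)$, by a constant.
\end{proof}

\section{Bipartite graphs}\label{s:bip}

The hardcore measure of a bipartite graph becomes log-supermodular when the spins on one side are complemented. Its support is then defined by inequalities $x_u\le x_v$, and its weights are products over the vertices. Complementing outputs does not change sensitivity, so it suffices to prove the first assertion of Theorem~\ref{t:bip}.

Let $X\sim\mu$ and $M=|X|$. For an order $v_1,\dots,v_n$ of the coordinates, let $\mathcal F_t$ be generated by $X_{v_1},\dots,X_{v_{t-1}}$, and put
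\[
p_t=\P(X_{v_t}=1\mid\mathcal F_t),\qquad\chi_t=\Cov(X_{v_t},M\mid\mathcal F_t).
\]

\begin{lemma}\label{l:pin}
For every probability measure on $\{0,1\}^n$ there is an order for which $\sum_t\E\chi_t\le n(1+\frac12\log n)$.
\end{lemma}

\begin{proof}
Choose the order uniformly at random, independently of $X$, and include this choice in all expectations. Let $a_t=\E\chi_t$ and $V_t=\E\Var(M\mid\mathcal F_t)$.

The conditional covariances of the remaining coordinates with $M$ sum to the conditional variance of $M$, and $v_t$ is uniform among these coordinates. Hence $V_t=(n-t+1)a_t$. By the law of total variance, with $0/0$ read as $0$,
\[
V_t-V_{t+1}=\E\frac{\chi_t^2}{p_t(1-p_t)}\ge4a_t^2\ge\frac{4V_t^2}{n^2}.
\]
So $1/V_{t+1}\ge1/V_t+4/n^2$ whenever $V_{t+1}>0$. Since $V_1\le n^2/4$, this gives $V_t\le n^2/(4t)$.

Let $T=\lceil n/2\rceil$. For $t\le T$ we have $a_t\le n/(2t)$, and these terms sum to at most $\frac n2(1+\log n)$. For the remaining terms, Cauchy--Schwarz gives
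\[
\sum_{t>T}a_t\le\Bigl(\frac n2\sum_{t>T}a_t^2\Bigr)^{1/2}\le\Bigl(\frac n2\cdot\frac{V_{T+1}}4\Bigr)^{1/2}\le\frac n4.
\]
Some order does at least as well as the average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bip}]
Fix the order given by Lemma~\ref{l:pin}. Read the $t$th tape as the binary expansion of a uniform variable $U_t\in[0,1]$, and set $X_{v_t}=\mathbf 1\{U_t<p_t\}$. This defines an exact sampler $F$.

By the four functions theorem~\cite{AD}, the marginals of $\mu$ are log-supermodular. Let $\sigma\le\tau$ be two prefixes of positive probability. Writing $\mu$ also for its marginals, we have
\[
\mu(\sigma,1)\mu(\tau,0)\le\mu(\sigma,0)\mu(\tau,1).
\]
So each $p_t$ is a nondecreasing function of the prefix.

Condition on the first $t-1$ tapes. If $p_t\in\{0,1\}$, then almost surely no bit of $U_t$ affects the output. Otherwise let $X^0$ and $X^1$ be the outputs obtained by setting $X_{v_t}$ to $0$ and to $1$, and continuing with the same later tapes. Monotonicity gives $X^0\le X^1$, and so
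\begin{equation}\label{e:aval}
\E|X^1-X^0|=\E|X^1|-\E|X^0|=\frac{\chi_t}{p_t(1-p_t)}.
\end{equation}
In particular $0\le\chi_t\le n\tilde p_t$, where $\tilde p_t=\min\{p_t,1-p_t\}$.

Flipping the $j$th bit of $U_t$ changes the output only if it moves $U_t$ across $p_t$. In that case it exchanges $X^0$ and $X^1$. This event is independent of the later tapes, and its probability is at most $2\min\{2^{-j},\tilde p_t\}$. The sum of these probabilities over $j\ge1$ is at most $2\tilde p_t\log_2(4/\tilde p_t)$.

Now use~\eqref{e:aval} and $p_t(1-p_t)\ge\tilde p_t/2$. Conditionally on the earlier tapes, the bits of $U_t$ contribute at most
\[
4\chi_t\log_2(4/\tilde p_t)\le4(\chi_t+1)\log_2(4n)
\]
to $n\as(F)$. The last inequality is immediate if $\tilde p_t\ge1/n$. If $\tilde p_t<1/n$, it follows from $\chi_t\le n\tilde p_t$, because $x\log_2(4/x)$ is increasing on $(0,1]$.

Taking expectations, summing over $t$ and applying Lemma~\ref{l:pin}, we conclude that
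\[
\as(F)\le4\log_2(4n)\bigl(2+\tfrac12\log n\bigr)=O(\log^2n).\qedhere
\]
\end{proof}

\end{document}
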